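# A short proof of the eigenvalue asymptotics for a shallow canal with deep pools

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nazarov and Taskinen proved that the Floquet eigenvalues of the linear water-wave problem in a canal of depth $O(h)$ with periodic deep pools satisfy $\Lambda_n^h(\eta)=h\mu_n(\eta)+O(h^2|\ln h|)$, where the $\mu_n(\eta)$ are the eigenvalues of a planar problem. We prove this using one vertical average, one application of Green's formula, and the min–max principle. The proof also gives the sign of the error and its dependence on $n$. We then show that the logarithm cannot be removed.

## 1. The theorem

### Setting

Write $x=(y,z)\in\mathbb R^2\times\mathbb R$ and $\omega=(-\frac12,\frac12)\times(-\ell,\ell)$. Let $H$ be a positive Lipschitz function on $\overline\omega$, periodic in $y_1$. The mouth of the pool is a nonempty open set $\theta$ with $\overline\theta\subset\omega$ and $C^2$ boundary $\Gamma$. Put
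$$D=\omega\setminus\overline\theta,\qquad \rho(y)=\operatorname{dist}(y,D),$$
and let $\nu$ be the unit normal on $\Gamma$ pointing into $\theta$.

The pool is a bounded connected Lipschitz domain $\Theta\subset\omega\times(-\infty,0)$ such that, for some $b,\kappa>0$,
$$\{y\in\theta,\ -\kappa\rho(y)<z<0\}\subset\Theta,\qquad \Theta\cap\{z>-b\}\subset\theta\times(-b,0).\tag{1}$$
This includes the setting of Nazarov and Taskinen [1]. There the data are smooth and the wall is vertical near the surface, that is, $\Theta\cap\{z>-b\}=\theta\times(-b,0)$. So (1) holds with $\kappa=b/\max\rho$.

Fix $h_0\in(0,1)$ with $h_0\max H<b$. For $0<h\le h_0$ the periodicity cell is
$$\varpi^h=L^h\cup\Theta,\qquad L^h=\{y\in\omega,\ -hH(y)<z<0\}.$$
We write $(\cdot,\cdot)_A$ and $\|\cdot\|_A$ for the scalar product and norm of $L^2(A)$, and identify $\omega$ with the free surface $\omega\times\{0\}$. Given $\eta\in[-\pi,\pi]$, a function is *quasiperiodic* if its trace at $y_1=\frac12$ is $e^{i\eta}$ times its trace at $y_1=-\frac12$.

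**The water-wave problem.** Let $X$ be the space of quasiperiodic functions in $H^1(\varpi^h)$. The numbers $\Lambda_1^h(\eta)\le\Lambda_2^h(\eta)\le\cdots$ are the eigenvalues of
$$(\nabla U,\nabla\Psi)_{\varpi^h}=\Lambda\,(U,\Psi)_\omega\qquad\text{for all }\Psi\in X.$$

**The limit problem.** Let $V$ be the space of quasiperiodic functions in $H^1(\omega)$ that are constant on $\theta$. The numbers $\mu_1(\eta)\le\mu_2(\eta)\le\cdots$ are the eigenvalues of
$$(H\nabla v,\nabla\psi)_D=\mu\,(v,\psi)_\omega\qquad\text{for all }\psi\in V.$$
This is the limit problem of [1, §2.3], with functions on $D$ extended to $\theta$ by their constant boundary value.

Both spectra are discrete, because the trace $X\to L^2(\omega)$ and the embedding $V\subset L^2(\omega)$ are compact. Eigenvalues are counted with multiplicity. Constants $C$ depend on the geometry and on $H$, but never on $h$, $\eta$ or $n$.

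**Theorem.** *For all $n\ge1$, $\eta\in[-\pi,\pi]$ and $0<h\le h_0$,*
$$0\le h\mu_n(\eta)-\Lambda_n^h(\eta)\le C\,(1+\mu_n(\eta))^2\,h^2(1+|\ln h|).\tag{2}$$
*Moreover $\mu_n(\eta)\le Cn$, and hence*
$$|\Lambda_n^h(\eta)-h\mu_n(\eta)|\le Cn^2h^2(1+|\ln h|).\tag{3}$$

### Previous work

The main theorem of [1] (Theorem 3.7 in the arXiv version) is (3), with an unspecified constant $c_n$ in place of $Cn^2$ and for $h\le h_n$. Its proof is the only one I know of. It builds on Nazarov's work on Steklov problems in junctions [2, 3]. The two-dimensional canal is treated in [4].

The proof in [1] matches two outer expansions with a boundary layer, using Kondratiev theory. It then glues them with three cut-off functions and estimates about thirty residual terms. Finally it identifies the index $n$ by a quasimode lemma, a compactness argument and a count of multiplicities.

### What is new

The proof below needs none of those steps. It treats the limit problem as a Rayleigh–Ritz approximation of the water-wave problem, and bounds the Ritz error by averaging over a layer that deepens linearly into the pool. The logarithm arises as $\int_0^r dt/(h+t)$.

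At no extra cost, this strengthens the theorem of [1] in three ways:

- The error has a definite sign.
- The range of $h$ is independent of $n$, and $c_n=Cn^2$.
- Sloping walls satisfying (1) are allowed. Remark 2.1 of [1] leaves non-vertical walls aside because the justification would become more involved.

The general tools are classical. Vertical averaging is standard for thin domains [5]. Step 3 is the Aubin–Nitsche duality argument from finite element theory [6, §3.2]. Step 4 is Liu's argument for lower eigenvalue bounds ([7]; see also [8, Theorem 2.4]), which we reproduce in full.

Besides min–max and the Poincaré and trace inequalities, we quote only $H^2$ regularity for the Dirichlet problem in a fixed planar domain. Fix a smooth open set $G$ with $\overline\theta\subset G$ and $\overline G\subset\omega$.

**(R)** *If $v\in H^1(D)$ is constant on $\Gamma$ and $-\operatorname{div}(H\nabla v)=g\in L^2(D)$, then $v\in H^2(G\setminus\overline\theta)$ and*
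$$\|\partial_\nu v\|_\Gamma\le C\|v\|_{H^2(G\setminus\overline\theta)}\le C\big(\|g\|_D+\|v\|_{H^1(D)}\big).$$

This follows from the trace inequality and [9, Theorem 8.12], applied to $v-v|_\Gamma$ times a function in $C_c^\infty(\omega)$ equal to $1$ on $G$. The statement involves neither $h$ nor $\eta$.

## 2. Proof of the theorem

Put $\delta=h(1+|\ln h|)$, $\lambda_n=\Lambda_n^h(\eta)/h$ and $\mu_n=\mu_n(\eta)$. Make $X$ a Hilbert space with the scalar product
$$\langle U,\Psi\rangle=h^{-1}(\nabla U,\nabla\Psi)_{\varpi^h}+(U,\Psi)_\omega$$
and norm $\|\cdot\|_X$. The numbers $1+\lambda_n$ are the min–max values of $\|U\|_X^2/\|U\|_\omega^2$ on $X$.

### Step 1. The upper bound

Extend $v\in V$ to $\varpi^h$ as $v(y)$ on $L^h$ and as the constant $v|_\theta$ on $\Theta$. By (1), the two definitions agree on $L^h\cap\Theta$. This makes $V$ a closed subspace of $X$, with
$$\langle v,\psi\rangle=(H\nabla v,\nabla\psi)_D+(v,\psi)_\omega\qquad(v,\psi\in V).$$
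So the numbers $1+\mu_n$ are the min–max values of the same quotient on the subspace $V$. Hence
$$\lambda_n\le\mu_n.\tag{4}$$

If $Q\subset D$ is a fixed square, then $H_0^1(Q)\subset V$ for every $\eta$. The $n$-th Dirichlet eigenvalue of $Q$ is $O(n)$, so $\mu_n\le Cn$.

### Step 2. A vertical average

**Lemma 1.** *Let $U\in X$ with $\|U\|_X=1$. Let $m$ be the mean of $U$ over $\Theta$, and put*
$$f(y)=U(y,0),\qquad F(y)=\frac1h\int_{-hH(y)}^0\nabla_yU(y,z)\,dz.$$
*There is a quasiperiodic $u\in H^1(\omega)$ such that*
$$\|f-u\|_D^2+\|f-m\|_\theta^2+\|H\nabla u-F\|_D^2+\|u-m\|_\Gamma^2\le C\delta.$$

*Proof.* Let $d=\max\{hH,\kappa\rho\}$. Then
$$d=hH\ \text{ on }D,\qquad C^{-1}(h+\rho)\le d\le C,\qquad|\nabla d|\le C.$$
By (1), the region $\{y\in\omega,\ -d(y)<z<0\}$ lies in $\varpi^h$. Define
$$u(y)=\int_0^1U(y,-td(y))\,dt,\qquad e(y)=\int_{-d(y)}^0|\nabla U(y,z)|^2\,dz.$$
The map $(y,t)\mapsto(y,-td(y))$ is bi-Lipschitz, so $u\in H^1(\omega)$. The function $u$ is quasiperiodic because $H$ is periodic. Also,
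$$\int_\omega e\le\|\nabla U\|_{\varpi^h}^2\le h.$$

The chain rule gives
$$d\,\nabla u=\int_{-d}^0\nabla_yU\,dz+\nabla d\int_{-d}^0\frac zd\,\partial_zU\,dz.\tag{5}$$
By Cauchy–Schwarz, both integrals in (5) have modulus at most $(de)^{1/2}$. Likewise $|f-u|\le\int_{-d}^0|\partial_zU|\,dz\le(de)^{1/2}$. Thus, almost everywhere,
$$|f-u|^2\le de\ \text{ and }\ d|\nabla u|^2\le Ce\ \text{ on }\omega,\qquad |H\nabla u-F|^2\le|\nabla H|^2de\ \text{ on }D.$$
The trace and Poincaré inequalities in the fixed domain $\Theta$ give $\|f-m\|_\theta^2\le C\|\nabla U\|_\Theta^2\le Ch$. Altogether,
$$\|f-u\|_\omega^2+\|f-m\|_\theta^2+\|H\nabla u-F\|_D^2+\int_\theta(h+\rho)|\nabla u|^2\le Ch.\tag{6}$$
In particular, $\|u-m\|_\theta^2\le Ch$.

It remains to bound $u-m$ on $\Gamma$. Fix $r\in(0,b)$ so small that $y=s+t\nu(s)$, with $s\in\Gamma$ and $0\le t\le r$, are normal coordinates on a collar in $\overline\theta$. There $\rho=t$, and the Jacobian lies between positive constants. For almost every $s$, the function $w(t)=u(s+t\nu(s))-m$ satisfies
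$$w(0)=\frac1r\int_0^rw\,dt-\int_0^r\Big(1-\frac tr\Big)w'\,dt.$$
By Cauchy–Schwarz,
$$|w(0)|^2\le\frac2r\int_0^r|w|^2\,dt+2\int_0^r\frac{dt}{h+t}\,\int_0^r(h+t)|w'|^2\,dt.$$
Integrating over $s$ and using (6), we get
$$\|u-m\|_\Gamma^2\le Ch+Ch\ln(1+r/h)\le C\delta.\qquad\square$$

### Step 3. Functions orthogonal to $V$ are small on the surface

**Lemma 2.** *If $U\in X$ is orthogonal to $V$, then $\|U\|_\omega^2\le C\delta\,\|U\|_X^2$.*

*Proof.* Normalize $\|U\|_X=1$ and take $f,F,m,u$ from Lemma 1. By the Riesz theorem there is $v\in V$ with $\langle v,\psi\rangle=(f,\psi)_\omega$ for all $\psi\in V$. Taking $\psi=v$ gives $\|v\|_X\le\|f\|_\omega$. With $g=f-v$, the equation for $v$ reads
$$(H\nabla v,\nabla\psi)_D=(g,\psi)_\omega\qquad(\psi\in V).\tag{7}$$
In particular $-\operatorname{div}(H\nabla v)=g$ in $D$. Together with (R), this gives
$$\|g\|_\omega+\|\nabla v\|_D+\|H\partial_\nu v\|_\Gamma\le C\|f\|_\omega.\tag{8}$$

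Fix a real $\chi\in C_c^\infty(G)$ equal to $1$ near $\overline\theta$, and write $u=\psi+\varphi$ with $\varphi=\chi(u-m)$. Then $\psi$ is quasiperiodic and equals $m$ on $\theta$, so (7) applies to it. For $\varphi$, Green's formula in $G\setminus\overline\theta$ gives
$$(H\nabla v,\nabla\varphi)_D=(g,\varphi)_D+(H\partial_\nu v,u-m)_\Gamma.$$
Adding this to (7), we obtain
$$(H\nabla v,\nabla u)_D=(g,u)_D+(g,m)_\theta+(H\partial_\nu v,u-m)_\Gamma.\tag{9}$$

On the other hand, orthogonality says that $0=\langle v,U\rangle=(\nabla v,F)_D+(v,f)_\omega$. Using this and then (9),
$$\begin{aligned}\|f\|_\omega^2&=(g,f)_\omega-(\nabla v,F)_D\\&=(g,f-u)_D+(g,f-m)_\theta+(\nabla v,H\nabla u-F)_D-(H\partial_\nu v,u-m)_\Gamma.\end{aligned}$$
In each of the four terms, the first factor is bounded by (8) and the second by Lemma 1. Hence $\|f\|_\omega^2\le C\delta^{1/2}\|f\|_\omega$. $\square$

### Step 4. The lower bound

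Let $v_1,\dots,v_{n-1}\in V$ be the first $n-1$ eigenfunctions of the limit problem, and let $U\in X$ be orthogonal to them in $X$. Write $U=v+W$ with $v\in V$ and $W\perp V$. Then $v$ is also orthogonal to $v_1,\dots,v_{n-1}$, so $\|v\|_\omega^2\le\|v\|_X^2/(1+\mu_n)$. By Lemma 2 and Cauchy–Schwarz,
$$\|U\|_\omega^2\le\Big(\frac{\|v\|_X}{\sqrt{1+\mu_n}}+\sqrt{C\delta}\,\|W\|_X\Big)^2\le\Big(\frac1{1+\mu_n}+C\delta\Big)\|U\|_X^2.$$
This holds on a subspace of $X$ of codimension $n-1$. The max–min principle therefore gives
$$\frac1{1+\lambda_n}\le\frac1{1+\mu_n}+C\delta.$$
Combining this with (4),
$$0\le\mu_n-\lambda_n\le C\delta(1+\lambda_n)(1+\mu_n)\le C\delta(1+\mu_n)^2.$$
Multiplying by $h$ gives (2), and (3) follows from $\mu_n\le Cn$. The theorem is proved. $\blacksquare$

## 3. Two complements

This section is not needed for the theorem.

### The logarithm cannot be removed

**Proposition 3.** *For each sufficiently small $\eta\ne0$ there is $c>0$ such that, for all small $h$,*
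$$h\mu_1(\eta)-\Lambda_1^h(\eta)\ge c\,h^2(1+|\ln h|).$$

*Proof.* Let $v$ be an eigenfunction for $\mu=\mu_1(\eta)$ with $\|v\|_\omega=1$, and put $a=v|_\theta$. Nonzero constants are not quasiperiodic, so $\mu>0$. The test function $\exp(i\eta(1-\chi)y_1)$ shows that $\mu\le C\eta^2$. If $a=0$, the Poincaré inequality for functions vanishing on $\theta$ gives $\mu\ge1/C$. Hence $a\neq0$ for small $\eta$.

Let $\sigma(x)=\operatorname{dist}(x,\Gamma\times\{0\})$. By (1), every point of $\partial\Theta\cap\varpi^h$ satisfies $y\in\overline\theta$ and $\kappa\rho(y)\le|z|\le h\max H$. So $\sigma\le Kh/2$ at these points, for some constant $K$. For $Kh<r$ we can therefore define $W\in X$ by
$$W=\min\Big\{1,\frac{\ln_+(\sigma/(Kh))}{\ln(r/(Kh))}\Big\}\ \text{ in }\Theta,\qquad W=0\ \text{ elsewhere}.$$
Polar coordinates in the planes normal to $\Gamma$ give $\|\nabla W\|_\Theta^2\le C/\ln(r/(Kh))$. Also, $0\le W\le1$ and $W\to1$ pointwise on $\theta$ as $h\to0$. So for some constant $C_1$ and all small $h$,
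$$h^{-1}\|\nabla W\|_\Theta^2\le C_1/\delta,\qquad 2\int_\theta W\ge|\theta|.$$

Take $U=v+taW$ with $t=\mu|\theta|\delta/(2C_1)$, and put $\tau=t|a|^2|\theta|$. Since $v=a$ in $\Theta$,
$$h^{-1}\|\nabla U\|_{\varpi^h}^2\le\mu+C_1t^2|a|^2/\delta=\mu(1+\tau/2),\qquad\|U\|_\omega^2\ge1+\tau.$$
Thus $\lambda_1\le\mu(1-\tau/4)$ once $\tau\le1$. Since $\tau$ is a fixed positive multiple of $\delta$, the claim follows. $\square$

### Spectral gaps

By Floquet theory, the spectrum of the periodic canal is the union of the bands $\{\Lambda_n^h(\eta):|\eta|\le\pi\}$. Suppose the limit problem has a gap:
$$\alpha=\sup_\eta\mu_n(\eta)<\beta=\inf_\eta\mu_{n+1}(\eta).$$
By the theorem, for small $h$ the nonempty interval
$$\big(h\alpha,\ h\beta-Cn^2h^2(1+|\ln h|)\big)$$
separates the $n$-th band from the next one.

In [1, §4], gaps of the limit problem are studied for small pools by a separate asymptotic computation, which we do not repeat. For wide pools a gap can be found directly, for every depth profile $H$.

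**Proposition 4.** *Let $0<\varepsilon<\min\{\frac\ell2,\frac{\min H}{48\max H}\}$, and suppose that*
$$\{|y_1|<\tfrac12-\varepsilon,\ |y_2|<\ell-\varepsilon\}\subset\theta\subset\{|y_1|<\tfrac{1-\varepsilon}2\}.$$
*Then the first two bands are separated by a gap for all small $h$.*

*Proof.* The function $\min\{1,(1-2|y_1|)/\varepsilon\}$ lies in $V$ for every $\eta$. Its Rayleigh quotient gives $\mu_1(\eta)\le8\max H/\varepsilon$.

For $L\ge2\varepsilon$ and $\phi\in H^1(-L,L)$ we have
$$\int_{-L}^L|\phi|^2\le3\int_{-L+\varepsilon}^{L-\varepsilon}|\phi|^2+2\varepsilon^2\int_{-L}^L|\phi'|^2.$$
To see this, integrate $|\phi(t)|^2\le2|\phi(t-\varepsilon)|^2+2\varepsilon\int_0^L|\phi'|^2$ over $(L-\varepsilon,L)$, and argue symmetrically at $-L$.

Apply this inequality in $y_1$ and then in $y_2$. For every $v\in V$ vanishing on $\theta$ it gives $\|v\|_\omega^2\le6\varepsilon^2\|\nabla v\|_D^2$. Such $v$ form a subspace of codimension one in $V$, so for every $\eta$,
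$$\mu_2(\eta)\ge\frac{\min H}{6\varepsilon^2}>\frac{8\max H}{\varepsilon}.$$
Hence $\alpha<\beta$ for $n=1$. $\square$

## References

1. S. A. Nazarov and J. Taskinen, *Band-gap structure of the spectrum of the water-wave problem in a shallow canal with a periodic family of deep pools*, arXiv:2008.13552; Rev. Mat. Complut. (2022).
2. S. A. Nazarov, *Asymptotic behavior of the eigenvalues of the Steklov problem on a junction of domains of different limiting dimensions*, Zh. Vychisl. Mat. Mat. Fiz. 52:11 (2012), 2033–2049.
3. S. A. Nazarov, *Modeling of a singularly perturbed spectral problem by means of self-adjoint extensions of the operators of the limit problems*, Funct. Anal. Appl. 49:1 (2015), 25–39.
4. A. Cancedda, V. Chiadò Piat, S. A. Nazarov and J. Taskinen, *Spectral gaps for the linear water-wave problem in a channel with thin structures*, Math. Nachr. 295:4 (2022), 657–682.
5. J. K. Hale and G. Raugel, *Reaction-diffusion equation on thin domains*, J. Math. Pures Appl. 71 (1992), 33–95.
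6. P. G. Ciarlet, *The Finite Element Method for Elliptic Problems*, North-Holland, 1978.
7. X. Liu, *A framework of verified eigenvalue bounds for self-adjoint differential operators*, Appl. Math. Comput. 267 (2015), 341–355.
8. C. You, H. Xie and X. Liu, *Guaranteed eigenvalue bounds for the Steklov eigenvalue problem*, arXiv:1808.08148.
9. D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
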